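\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title[Parabolic generating pairs via trees]
{Parabolic generating pairs of 2-bridge knot groups via actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, 20E08}

\begin{abstract}
We give a short proof that each long meridian pair of a nontrivial $2$-bridge knot generates a free group of rank two, and that a hyperbolic $2$-bridge knot group has, up to equivalence, no parabolic generating pairs besides the upper and lower meridian pairs. Both statements come from one ping-pong lemma, applied separately to the trees dual to the two checkerboard surfaces.
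\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Adams \cite[Theorem~4.3]{Adams} showed that two parabolic elements which generate a hyperbolic $2$-bridge link group must be meridians. Two such pairs are visible at once: the {\it upper} and {\it lower meridian pairs}, represented by the upper and lower tunnels. Agol \cite{Agol} announced that there are no others up to {\it equivalence}, that is, up to inverting members of the pair and conjugating both by the same element.

Lee and Sakuma \cite{LS} gave a combinatorial proof for the genus-one knots $K(r)$, $r=[2m,\pm 2n]$. Their main theorem concerns two further pairs. The upper tunnel of a $2$-bridge knot lies on the axis of a strong inversion, and this axis meets the knot exterior in just one other arc. The meridian pair represented by that arc is the {\it long upper meridian pair}. The lower tunnel gives the {\it long lower meridian pair} in the same way.

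In this paper we give a short proof of their main theorem and of their classification \cite[Theorems~1.1 and~1.3]{LS}. The genus plays no role in the argument, so we drop that hypothesis. Call $\{x,y\}$ a {\it free pair} if $x$ and $y$ freely generate a free group of rank two.

\begin{theorem}
\label{thm:long}
The long upper and long lower meridian pairs of a nontrivial $2$-bridge knot $K(r)$ are free pairs. In particular, this holds for $r=[2m,\pm 2n]$ with any positive integers $m$ and $n$.
\end{theorem}

\begin{theorem}
\label{thm:generating}
Every parabolic generating pair of a hyperbolic $2$-bridge knot group is equivalent to the upper or the lower meridian pair.
\end{theorem}

We deduce both from the next statement, which for hyperbolic knots is due to Agol. A proper arc in the knot exterior is {\it essential} if it is not properly homotopic into the boundary.

\begin{theorem}
\label{thm:meridian}
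For a nontrivial $2$-bridge knot, the meridian pair represented by an essential arc is a free pair unless it is equivalent to the upper or the lower meridian pair.
\end{theorem}

The idea is as follows. Lift the black surface of an alternating diagram to the universal cover of the exterior. The lifts are the edges of a tree, on which every meridian acts as a translation of length one. If the meridians at two boundary planes $P\ne Q$ satisfy a relation, their axes share an edge, so some black lift meets both $P$ and $Q$. For the same reason, some white lift meets both. These two lifts cross each other in $P$ and in $Q$, but their intersection is a single crossing arc. Hence the pair is represented by a crossing arc. Counting the lifts shows, in addition, that parabolic generators have to be meridians.

Two other approaches are known. Aimi, Lee, Sakai and Sakuma \cite{ALSS} proved Theorem~\ref{thm:generating}, for links as well, by combining Adams' theorem, the determination of the isometry groups of $2$-bridge link complements, and homology computations in double branched coverings. Freeness can be added to their conclusions by a result of Boileau, Jang and Weidmann \cite[Section~4]{BJW}, which rests on a structure theorem for two-parabolic subgroups of hyperbolic $3$-manifold groups. The closest work to ours is Agol's own proof, written out by Sakai and Sakuma \cite{SS}. It uses a non-positively curved cubing of the exterior and the theorem that checkerboard surfaces are quasi-fuchsian, and it plays ping-pong with disks bounded by their limit circles. It also yields geometric finiteness, which we do not address.

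The plan of reducing to crossing arcs by checkerboard surfaces and ping-pong is thus Agol's, and so, as we recall it, is the use of a flype in Section~\ref{sec:meridian}. The new step is Proposition~\ref{prop:key}, which treats one color at a time on a tree. With it we need no small cancellation analysis, no limit sets and no classification of symmetries, and we do not quote Adams' theorem. We use only classical facts on knot diagrams and $2$-bridge knots (see \cite{BZ}), elementary properties of cusps, and two basic facts on square complexes stated in Section~\ref{sec:lifts}.

\section{Lifts of checkerboard surfaces}
\label{sec:lifts}

Let $K$ be an oriented nontrivial knot with exterior $E$, and let its group $G$ act on the universal cover $\tilde E$. The components of $\partial\tilde E$ are planes, which we call {\it boundary planes}. The stabilizer $G_P\cong\ZZ^2$ of a boundary plane $P$ is generated by a meridian $\mu_P$, of linking number $+1$ with $K$, and a preferred longitude $\lambda_P$. If a proper arc in $E$ has a lift joining $P$ to $Q$, then it represents the meridian pair $\{\mu_P,\mu_Q\}$, and it is essential exactly when $P\ne Q$.

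In this section and the next, we assume that $K$ has a reduced alternating diagram $D$ which is {\it prime}, meaning that two regions never share more than one edge. Let $c\ge 3$ be the number of crossings of $D$ and $w$ its writhe. The black and white checkerboard surfaces are properly embedded in $E$, and they meet transversely in the $c$ vertical {\it crossing arcs}. A component of the preimage in $\tilde E$ of the black (resp., white) surface is a {\it black} (resp., {\it white}) {\it sheet}. The boundary components of the sheets are the {\it black} and {\it white lines}.

We first observe that these lines form a square grid in each boundary plane (cf.\ the peripheral complex of \cite{GMT}).

\begin{lemma}
\label{lem:grid}
After interchanging the colors if necessary, the following hold for every boundary plane $P$.

{\rm (1)} The lines of each color in $P$ form a parallel family indexed by $\ZZ$, and every black line in $P$ meets every white line in $P$.

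{\rm (2)} For $k\in\ZZ$, the element $\mu_P\lambda_P^k$ shifts the black lines by $d_+(k)$ places and the white lines by $d_-(k)$ places, where
\[
d_\pm(k)=|1-k(w\pm c)|\ge 1.
\]
\end{lemma}

\begin{proof}
Give $\partial E$ coordinates $(t,\theta)\in\RR/2c\ZZ\times\RR/2\ZZ$. Here $t$ runs along $K$ and is an even integer at overcrossings and an odd integer at undercrossings, while $\pi\theta$ is the angle around $K$ measured from the downward direction. A checkerboard surface changes from one side of $K$ to the other at each crossing. It passes below $K$ at an overcrossing and above $K$ at an undercrossing. Since $D$ alternates, the surface keeps turning around $K$ in the same sense, and the other surface turns in the opposite sense. So we may take the black and white boundary curves to be $\theta=t$ and $\theta=-t$.

In $P=\RR^2$, the black lines are therefore given by $\theta-t\in 2\ZZ$ and the white lines by $\theta+t\in 2\ZZ$. This gives (1). The curve $\theta=0$ has linking number $w$ with $K$, so $\mu_P$ and $\lambda_P$ are the translations by $(0,2)$ and $(2c,-2w)$. This gives the formula in (2). Finally, $d_\pm(k)$ is odd because $w\equiv c\pmod 2$.
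\end{proof}

We use the following two facts on a finite connected square complex $X$.
\begin{enumerate}
\item[(a)] If no vertex link of $X$ contains a cycle with fewer than four edges, then the universal cover $\tilde X$ is CAT(0) \cite[Chapters~II.4 and~II.5]{BH}.
\item[(b)] In that case each hyperplane of $\tilde X$ is convex, and hence is a tree \cite{Sageev}. (A hyperplane is obtained by continuing a midline of a square through all adjacent squares.)
\end{enumerate}
The next lemma has a counterpart in \cite[Sections~4 and~6]{SS}.

\begin{lemma}
\label{lem:sheets}
{\rm (1)} Each sheet is a thickened tree, with a disk for each lifted region and a band across each lifted crossing arc that it contains.

{\rm (2)} If a black sheet meets a white sheet, then their intersection is a single lifted crossing arc.

{\rm (3)} A sheet meets a boundary plane in at most one line.
\end{lemma}

\begin{proof}
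Let $X\subset E$ be the spine dual to the checkerboard surfaces, known as the Dehn complex. It has one vertex above the projection sphere and one below, an edge through each region, and a saddle-shaped square between the two strands at each crossing. Each edge of $D$ has one underpassing end, which gives a corner of a square at the upper vertex, and one overpassing end, which gives a corner at the lower vertex. So both vertex links are copies of the planar dual graph of $D$. This graph is bipartite, and it has no double edges because $D$ is prime. By (a), the universal cover $\tilde X\subset\tilde E$ is CAT(0). (This observation goes back to Weinbaum, Aitchison and Wise; see \cite[Proposition~II.5.43]{BH}.)

A checkerboard surface meets $X$ in its Tait graph, which consists of one midline of each square, and the surface is a thickening of this graph. Hence each sheet is a thickening of a hyperplane of $\tilde X$, and (1) follows from (b).

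A black sheet and a white sheet intersect in lifted crossing arcs, one for each point common to their hyperplanes. These points are centers of squares, and by (b) they form a convex set. So there is at most one of them, which proves (2).

If a sheet contained two lines of $P$, it would be invariant under a nontrivial power of $\mu_P$, and so it would contain infinitely many lines of $P$. A line of the other color in $P$ crosses all of them. This contradicts (2), since an arc has only two endpoints.
\end{proof}

\section{Ping-pong on the dual trees}
\label{sec:trees}

The following lemma is standard (cf.\ \cite{CM}).

\begin{lemma}
\label{lem:ping-pong}
Let $x_1$ and $x_2$ be automorphisms of a tree $T$ which translate lines $A_1$ and $A_2$, respectively, by a distance $d>0$. If $A_1\cap A_2$ is empty or has length less than $d$, then $\{x_1,x_2\}$ is a free pair.
\end{lemma}

\begin{proof}
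Let $\{i,j\}=\{1,2\}$, and let $\rho_i\colon T\to A_i$ be the nearest point projection. The set $I_i=\rho_i(A_j)$ is either a point or the segment $A_1\cap A_2$, so $x_i^nI_i\cap I_i=\emptyset$ for $n\ne 0$. Consider the nonempty set $U_i=\rho_i^{-1}(A_i-I_i)$. If $u\in U_i$, then the geodesic from $u$ to any point of $A_j$ passes through $\rho_i(u)$, and so $\rho_j(u)=\rho_j(\rho_i(u))\in I_j$. Thus $U_1\cap U_2=\emptyset$. It follows that $\rho_i(U_j)\subset I_i$, and hence $x_i^nU_j\subset U_i$ for all $n\ne 0$. The ping-pong lemma now applies.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $P\ne Q$ be boundary planes and let $k\in\ZZ$. If $\{\mu_P\lambda_P^k,\ \mu_Q\lambda_Q^k\}$ is not a free pair, then the following hold.

{\rm (1)} At least $d_+(k)\,d_-(k)$ lifted crossing arcs join $P$ to $Q$.

{\rm (2)} Every sheet which meets both $P$ and $Q$ contains such an arc.
\end{proposition}

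\begin{proof}
Let $T$ be the graph with an edge for each black sheet and a vertex for each component of the complement of the black sheets. Every sheet separates the simply connected manifold $\tilde E$, so $T$ is a tree, and $G$ acts on it. By Lemmas~\ref{lem:grid} and~\ref{lem:sheets}(3), the black sheets meeting $P$ are the edges of a line in $T$, which $\mu_P\lambda_P^k$ translates by $d_+(k)$. The same is true for $Q$. By Lemma~\ref{lem:ping-pong}, these two lines share at least $d_+(k)$ edges. In other words, at least $d_+(k)$ black sheets meet both $P$ and $Q$. Likewise, at least $d_-(k)$ white sheets meet both.

Take any black sheet $B$ and any white sheet $W$ which meet both planes. By Lemma~\ref{lem:grid}(1), $B\cap W$ has a point in $P$ and a point in $Q$. By Lemma~\ref{lem:sheets}(2), it is a lifted crossing arc joining $P$ to $Q$. Different pairs $(B,W)$ give different arcs, and both assertions follow.
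\end{proof}

\section{Proof of Theorem~\ref{thm:meridian}}
\label{sec:meridian}

Let $K$ be a nontrivial $2$-bridge knot. Up to mirror image, $K$ with its bridge decomposition is given by Conway's diagram $D=C(a_1,\dots,a_l)$, where all $a_i\ge 1$ and $a_1,a_l\ge 2$. This is a plat on four vertical strands. Its $i$-th twist region from the top has $a_i$ crossings, between strands $2$ and $3$ if $i$ is odd and between strands $1$ and $2$ if $i$ is even. The diagram is reduced, alternating and prime, and flypes preserve these properties. (For primeness, note that a Tait graph of $D$ is built from a cycle by doubling and subdividing edges. So it has no cut vertex, and a flype does not create one.)

Let $P\ne Q$, and suppose that $\{\mu_P,\mu_Q\}$ is not a free pair. By Proposition~\ref{prop:key}(1) with $k=0$, a lift of some crossing arc joins $P$ to $Q$. Say the crossing lies in the $i$-th twist region. If $i=1$, the arc slides up along the two twisting strands to the upper tunnel. If $i=l$, it slides down to the lower tunnel. It remains to exclude the case $1<i<l$.

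In that case, slide the arc up to a horizontal arc $\gamma$ joining the two twisting strands just above the twist region. Consider the two regions of $D$ which lie between these strands, immediately above and immediately below the twist region. Apart from its corner in the $i$-th twist region, the upper one has $a_1$ corners if $i=2$ and $a_{i-1}+1$ corners otherwise. For the lower one, the corresponding number is $a_l$ if $i=l-1$ and $a_{i+1}+1$ otherwise. All of these numbers are at least $2$.

Now flype $a_i$ times, turning over the tangle below the twist region and keeping $\gamma$ fixed. This transfers the $a_i$ crossings to the other two strands entering that tangle. In the new diagram $D'$, the two regions have merged into one region $R$, which contains $\gamma$ and has at least two corners on each side of $\gamma$.

From now on, sheets and crossing arcs refer to $D'$. Let $\tilde\gamma$ be a lift of $\gamma$ joining $P$ to $Q$. It lies in a lift $\tilde R$ of $R$, and hence in a sheet $\Sigma$. By Lemma~\ref{lem:sheets}(3), $\Sigma\cap P$ and $\Sigma\cap Q$ are precisely the boundary lines of $\Sigma$ through the endpoints of $\tilde\gamma$. Since $R$ has at least two corners on each side of $\gamma$, these two lines leave $\tilde R$ along four different bands. By Lemma~\ref{lem:sheets}(1), $\Sigma$ is a thickened tree, and its boundary lines do not backtrack in the tree because no region is a monogon. So the two lines never run along a common band. Thus no lifted crossing arc in $\Sigma$ joins $P$ to $Q$, contrary to Proposition~\ref{prop:key}(2) applied to $D'$. \qed

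\section{Proof of Theorems~\ref{thm:long} and~\ref{thm:generating}}
\label{sec:final}

For a nontrivial $2$-bridge knot $K(q/p)$, let $\bar G$ be the quotient of $G$ by the squares of all meridians. It is the dihedral group of order $2p\ge 6$, and in particular it is not abelian. The idea of detecting non-generating pairs in $\bar G$ is taken from \cite[Section~6]{LS} and \cite[Section~5]{ALSS}.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $\tau$ be the upper or lower tunnel, $h$ the strong inversion whose axis contains $\tau$, and $\tau'$ the other arc of the axis in $E$. The upper and lower meridian pairs generate $G$. So by Theorem~\ref{thm:meridian}, it suffices to show that $\tau'$ is essential and that its meridian pair does not generate $G$.

Since $h$ reverses meridians, any lift of $h$ to $\tilde E$ which preserves a boundary plane conjugates the meridian of that plane to its inverse. Choose a lift of $\tau$, joining $P$ to $P'$ say, and let $\eta$ be the lift of $h$ which fixes it pointwise. Then conjugation by $\eta$ inverts the generators $a=\mu_P$ and $b=\mu_{P'}$ of $G$. Hence it induces the identity on $\bar G$.

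In suitable coordinates on $P$, the map $\eta$ is $v\mapsto -v$ and $a$ is a translation $v\mapsto v+e$. So $a\eta$ has exactly one fixed point in $P$, namely $e/2$. Its image in $\partial E$ is the point halfway around the $h$-invariant meridian from an endpoint of $\tau$, and this is an endpoint of $\tau'$. Therefore $a\eta$ fixes pointwise the lift of $\tau'$ starting at $e/2$. The other endpoint of this lift is a second fixed point, so it lies in a boundary plane $Q\ne P$. Thus $\tau'$ is essential, and it represents $\{a,y\}$ with $y=\mu_Q$.

Since $a\eta$ preserves $Q$, we have $a(\eta y\eta^{-1})a^{-1}=y^{-1}$. In $\bar G$ this becomes $aya^{-1}=y$. Hence $\langle a,y\rangle$ has abelian image in $\bar G$, and so it is not all of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generating}]
Regard $G$ as a torsion-free Kleinian group and $\tilde E$ as the complement of a family of open horoballs in $\HH^3$. Let $\{x,y\}$ be a parabolic generating pair, with $x\in G_P$ and $y\in G_Q$. Since $G$ is not abelian, $P\ne Q$. Since $H_1(E)\cong\ZZ$, the pair is not free.

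We first compare the slopes of $x$ and $y$, using a classical symmetry of two-generator groups (cf.\ \cite[Section~5.4]{Thurston}). Normalize so that $x(z)=z+1$ and $y(z)=z/(\omega z+1)$. Conjugation by the involution $z\mapsto 1/(\omega z)$ interchanges $x$ and $y$. So this involution normalizes $G$ and induces an orientation-preserving isometry of $E$. On the Euclidean torus $\partial E$, the linear part of this isometry is a rotation. It preserves the longitude up to sign, because the longitude generates the kernel of $H_1(\partial E)\to H_1(E)$. So the rotation is $\pm 1$, and the classes of $x$ and $y$ in $H_1(\partial E)$ agree up to sign. Their images generate $H_1(E)$. After inverting $x$ or $y$ if necessary, we therefore have
\[
x=\mu_P\lambda_P^k \quad\text{and}\quad y=\mu_Q\lambda_Q^k
\qquad\text{for some } k\in\ZZ.
\]

An element of $G$ which preserves $\{P,Q\}$ has its square in $G_P\cap G_Q=\{1\}$, so it is trivial. Hence each of the $c$ crossing arcs of Conway's diagram has at most one lift joining $P$ and $Q$. By Proposition~\ref{prop:key}(1) and Lemma~\ref{lem:grid}(2),
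\[
c\ \ge\ d_+(k)\,d_-(k)\ \ge\ d_+(k)+d_-(k)-1\ \ge\ 2c|k|-1.
\]
As $c\ge 3$, this forces $k=0$. So $\{x,y\}=\{\mu_P,\mu_Q\}$, and by Theorem~\ref{thm:meridian} it is equivalent to the upper or the lower meridian pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
C. Adams,
{\it Hyperbolic $3$-manifolds with two generators},
Comm. Anal. Geom. {\bf 4} (1996), 181--206.

\bibitem{Agol}
I. Agol,
{\it The classification of non-free $2$-parabolic generator Kleinian groups},
slides of talks at the Austin AMS meeting and the Budapest Bolyai conference, 2002.

\bibitem{ALSS}
S. Aimi, D. Lee, S. Sakai and M. Sakuma,
{\it Classification of parabolic generating pairs of Kleinian groups with two parabolic generators},
Rend. Istit. Mat. Univ. Trieste {\bf 52} (2020), 477--511; arXiv:2001.11662.

\bibitem{BJW}
M. Boileau, Y. Jang and R. Weidmann,
{\it Meridional rank and bridge number for a class of links},
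arXiv:1510.00816.

\bibitem{BH}
M. R. Bridson and A. Haefliger,
{\it Metric spaces of non-positive curvature},
Springer-Verlag, Berlin, 1999.

\bibitem{BZ}
G. Burde and H. Zieschang,
{\it Knots},
second edition, de Gruyter, Berlin, 2003.

\bibitem{CM}
M. Culler and J. W. Morgan,
{\it Group actions on $\RR$-trees},
Proc. London Math. Soc. (3) {\bf 55} (1987), 571--604.

\bibitem{GMT}
S. Garoufalidis, I. Moffatt and D. P. Thurston,
{\it Non-peripheral ideal decompositions of alternating knots},
arXiv:1610.09901.

\bibitem{LS}
D. Lee and M. Sakuma,
{\it Parabolic generating pairs of genus-one $2$-bridge knot groups},
arXiv:1508.03793.

\bibitem{Sageev}
M. Sageev,
{\it Ends of group pairs and non-positively curved cube complexes},
Proc. London Math. Soc. (3) {\bf 71} (1995), 585--617.

\bibitem{SS}
S. Sakai and M. Sakuma,
{\it Two-parabolic-generator subgroups of hyperbolic $3$-manifold groups},
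Hiroshima Math. J. {\bf 54} (2024), 169--217; arXiv:2302.11031.

\bibitem{Thurston}
W. P. Thurston,
{\it The geometry and topology of three-manifolds},
lecture notes, Princeton University, 1978--1980.

\end{thebibliography}

\end{document}
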